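\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm, bottom=3.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}

\title[]{A short proof of quantitative stability for Sobolev inequalities on compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Nobili and Parise that, on a closed Riemannian manifold, the deficit in an optimal Sobolev inequality controls a power of the $W^{1,2}$-distance from the extremal functions. We reduce the problem to the low eigenspaces of the Laplacian, rather than to the kernel of the second variation. A scalar Taylor inequality and a Neumann series then replace the whole analysis of the Hessian. The argument applies, away from concentration, to every Sobolev inequality with two constants that has an extremal function.
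\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For $d>2$ and $2^*:=2d/(d-2)$, let ${\sf S}_d$ be the least constant such that
\[
\|u\|_{L^{2^*}}\le {\sf S}_d\|\nabla u\|_{L^2},\qquad\forall u\in \dot W^{1,2}(\R^d).
\]
Its value and the cases of equality were determined in \cite{Aubin76,Talenti76}. Answering a question of \cite{BrezisLieb85}, Bianchi and Egnell \cite{BianchiEgnell91} showed that the deficit in this inequality controls the squared distance from the extremal functions. Their proof relies on knowing these functions explicitly.

Throughout this note, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $d>2$, and $q\in(2,2^*]$. We consider constants $A,B>0$ for which
\begin{equation}\label{eq:Sob}\tag{$\ast$}
\|u\|_{L^q}^2\le A\|\nabla u\|_{L^2}^2+B\|u\|_{L^2}^2,\qquad\forall u\in W^{1,2}(M),
\end{equation}
and we write $\cM$ for the set of \emph{extremal functions}, that is, of non-zero $u$ giving equality. In general no formula for them is available, but one can still ask:
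\begin{center}
Does the deficit in \eqref{eq:Sob} control some power of the distance from $\cM$?
\end{center}
More precisely, we look for $C>0$ and $\gamma\ge0$ such that
\begin{equation}\label{eq:stab}
\frac{A\|\nabla u\|_{L^2}^2+B\|u\|_{L^2}^2}{\|u\|_{L^q}^2}-1\ge C\left(\inf_{v\in\cM}\frac{\|u-v\|_{W^{1,2}}}{\|u\|_{W^{1,2}}}\right)^{2+\gamma}.
\end{equation}
The AB-program (see \cite{Hebey99}) singles out two optimal forms of \eqref{eq:Sob}. In the first, $B={\rm Vol}_g(M)^{2/q-1}$ and $A$ takes its least admissible value $A^{\rm opt}_q(M)\in(0,\infty)$. Non-zero constants are then extremal. In the second, $q=2^*$, $A={\sf S}_d^2$, and $B$ takes its least admissible value $B^{\rm opt}_{2^*}(M)$, which is finite by \cite{HebeyVaugon96}.

\smallskip
\noindent\textbf{Statement of the results}.
Our purpose is to give a simpler proof of the main theorem of Nobili and Parise \cite[Theorem 1.1]{NobiliParise24}.

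\begin{theorem}\label{thm:A}
Let $A=A^{\rm opt}_q(M)$ and $B={\rm Vol}_g(M)^{2/q-1}$. Suppose that $q<2^*$, or that $q=2^*$ and $A^{\rm opt}_{2^*}(M)>{\sf S}_d^2$. Then there are $C>0$ and $\gamma\ge0$, depending only on $(M,g)$ and $q$, such that \eqref{eq:stab} holds for every $u\in W^{1,2}(M)\setminus\{0\}$.
\end{theorem}

One cannot always take $\gamma=0$, see \cite{Frank22} and \cite[Section 4]{NobiliParise24}. We do not revisit these degenerate examples. The hypothesis of Theorem \ref{thm:A} is only needed to handle functions with small $L^2$-norm, and what we actually prove is the following.

\begin{theorem}\label{thm:general}
Suppose that \eqref{eq:Sob} holds and that $\cM\ne\varnothing$. For every $\eta>0$ there are $C>0$ and $\gamma\ge 0$, depending only on $(M,g),q,A,B,\eta$, such that \eqref{eq:stab} holds for every $u\in W^{1,2}(M)\setminus\{0\}$ with $\|u\|_{L^2}\ge\eta\|u\|_{L^q}$.
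\end{theorem}

This also gives the second stability result of Nobili and Parise \cite[Theorem 1.2]{NobiliParise24}. Below, ${\rm R}_g$ is the scalar curvature.

\begin{corollary}\label{cor:B}
Let $d\ge4$, $q=2^*$, $A={\sf S}_d^2$, and suppose that $B=B^{\rm opt}_{2^*}(M)>\frac{d-2}{4(d-1)}{\sf S}_d^2\max_M{\rm R}_g$. Then there are $C,\delta>0$ and $\gamma\ge0$ such that \eqref{eq:stab} holds whenever $\|u\|_{L^{2^*}}=1$ and $\|u-v\|_{W^{1,2}}<\delta\|u\|_{W^{1,2}}$ for some $v\in\cM$ with $\|v\|_{L^{2^*}}=1$.
\end{corollary}

\smallskip
\noindent\textbf{Comparison with related works}.
The plan of combining compactness, a finite-dimensional reduction and the \L ojasiewicz inequality is not new. It has its roots in \cite{Simon83}, was brought to stability problems in \cite{CES23}, and was adapted to the Yamabe functional in \cite{ENS22}, on which \cite{NobiliParise24} is modelled. We keep this plan and change the reduction.

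In \cite{ENS22,NobiliParise24}, as in the recent \cite{AikenBorquez26,LinYu26,Peteranderl26}, one reduces to the kernel of the Hessian at an extremal function. The proof in \cite{NobiliParise24} therefore computes the second variation on a Banach manifold of normalized functions and proves its continuity in both $C^{2,\alpha}$ and $W^{1,2}$. It then invokes a Lyapunov--Schmidt reduction built on Fredholm and Schauder theory, and uses the spectral gap of the Hessian. Finally it relates critical points of the reduced function to extremal functions, treating non-degenerate, integrable and non-integrable minimizers separately.

None of these steps appears here. Since the dimension of the reduced problem is irrelevant, we keep \emph{all} the eigenfunctions of $-A\Delta+B$ below a large threshold $\lambda$. On the remaining frequencies the inverse of this operator has norm at most $1/\lambda$, and this one fact does two jobs. It makes the reduced equation a small perturbation of the identity, and it absorbs the error in a crude one-sided Taylor bound. Moreover, the zeros of the reduced deficit give extremal functions by definition, so no critical points have to be identified. For compactness, a few lines based on the Brezis--Lieb lemma replace the concentration-compactness principle.

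Reducing to a large spectral subspace is a classical device of critical point theory \cite{Amann79,AmannZehnder80}. Brendle \cite{Brendle05} combined a reduction to finitely many modes with the \L ojasiewicz gradient inequality for the Yamabe flow. The zero set of the reduced deficit, and a frequency splitting on top of the kernel reduction, are used in \cite{Peteranderl26}. Lemma \ref{lem:compact} is Lieb's argument from \cite[Lemma 1.2]{BrezisNirenberg83}; see \cite{Frank23} for its role in stability problems. The final argument by contradiction follows \cite{BianchiEgnell91}.

No result of \cite{ENS22,NobiliParise24} is used. Besides basic facts on Sobolev spaces and on the spectrum of the Laplacian, Theorem \ref{thm:A} rests on five classical results, each stated where it is needed: elliptic regularity, the Brezis--Lieb lemma, the analytic inverse function theorem, the finite-dimensional \L ojasiewicz inequality and Aubin's inequality.

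\section{Properties of Sobolev inequalities}

From now on we assume \eqref{eq:Sob} and $\cM\neq\varnothing$. Integrals are taken over $M$ with respect to ${\rm Vol}_g$. We set
\[
L:=-A\Delta+B,\qquad \|u\|^2:=A\|\nabla u\|_{L^2}^2+B\|u\|_{L^2}^2,\qquad \cD(u):=\|u\|^2-\|u\|_{L^q}^2\ge0.
\]
The Hilbert norm $\|\cdot\|$ is equivalent to the $W^{1,2}$-norm, and all distances are measured with it.

\subsection{Extremal functions and compactness}
Let $v\in\cM$ with $\|v\|_{L^q}=1$. Then $|v|$ minimizes $\cD$, so it is a weak solution of $L|v|=|v|^{q-1}$. Non-zero, non-negative $W^{1,2}$-solutions of this equation are smooth and strictly positive, by elliptic regularity and the maximum principle (see \cite{Trudinger68} for $q=2^*$, and \cite[Section 4]{LeeParker87}). Hence $v/|v|$ belongs to $W^{1,2}(M)$ and takes only the values $\pm1$, so it is constant. Up to a change of sign, we thus have
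\begin{equation}\label{eq:EL}
v\in C^\infty(M),\qquad v>0,\qquad Lv=v^{q-1}.
\end{equation}

Recall the Brezis--Lieb lemma \cite{BrezisLieb83}: if $(u_n)$ is bounded in $L^q$ and $u_n\to v$ a.e., then $\|u_n\|_{L^q}^q-\|u_n-v\|_{L^q}^q\to\|v\|_{L^q}^q$.

\begin{lemma}\label{lem:compact}
Suppose that $\|u_n\|_{L^q}=1$, $\|u_n\|_{L^2}\ge\eta>0$ and $\cD(u_n)\to0$. Then a subsequence converges in $W^{1,2}$ to some $v\in\cM$ with $\|v\|_{L^q}=1$.
\end{lemma}
\begin{proof}
Since $\|u_n\|\to1$, a subsequence converges to some $v$ weakly in $W^{1,2}$, strongly in $L^2$ and a.e. In particular $t:=\|v\|_{L^q}^q\in(0,1]$. By weak convergence, \eqref{eq:Sob} and the Brezis--Lieb lemma,
\[
1=\|v\|^2+\lim_n\|u_n-v\|^2\ge t^{2/q}+(1-t)^{2/q}.
\]
As $2/q<1$, this forces $t=1$. Then $\|v\|\ge1$ by \eqref{eq:Sob}, and the equality above gives $\|v\|=1$ and $\|u_n-v\|\to0$.
\end{proof}

\subsection{A one-sided expansion}
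For a positive function $w$, set $N(w):=\|w\|_{L^q}^{2-q}\,w^{q-1}$.

\begin{lemma}\label{lem:Taylor}
For every $m>0$ there is $K=K(m,q)$ with the following property. If $w\in W^{2,2}(M)$ satisfies $0<w\le m$ and $\|w\|_{L^q}\ge\frac12$, then for all $z\in W^{1,2}(M)$
\begin{equation}\label{eq:Taylor}
\cD(w+z)\ge\cD(w)+2\int\big(Lw-N(w)\big)z+\|z\|^2-K\big(\|z\|_{L^2}^2+\|z\|_{L^q}^q\big).
\end{equation}
\end{lemma}
\begin{proof}
For $0<a\le m$ and $b\in\R$, Taylor's formula for the $C^2$ function $|\cdot|^q$ gives
\[
|a+b|^q-a^q-qa^{q-1}b\le\tfrac{q(q-1)}2(m+|b|)^{q-2}b^2\le K_0\big(b^2+|b|^q\big),
\]
with $K_0=K_0(m,q)$. Using first the concavity of $t\mapsto t^{2/q}$ and then this bound, we get
\begin{align*}
\|w+z\|_{L^q}^2-\|w\|_{L^q}^2&\le\tfrac2q\|w\|_{L^q}^{2-q}\int\big(|w+z|^q-w^q\big)\\
&\le2\int N(w)z+2^{q-2}K_0\big(\|z\|_{L^2}^2+\|z\|_{L^q}^q\big).
\end{align*}
Subtract this from the identity $\|w+z\|^2-\|w\|^2=2\int(Lw)z+\|z\|^2$.
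\end{proof}

\subsection{Reduction to low frequencies}
A map between Banach spaces is \emph{analytic} if it is locally the sum of a normally convergent power series. The analytic inverse function theorem \cite[Chapter 4]{BuffoniToland03} states that such a map has an analytic local inverse near any point where its differential is an isomorphism.

\begin{proposition}\label{prop:reduction}
Let $v\in\cM$ be positive, with $\|v\|_{L^q}=1$. There are a finite-dimensional space $V\subset C^\infty(M)$ with $L^2$-orthogonal projection $P$, an open ball $\Omega\subset V$ centred at $Pv$, and a Lipschitz map $\Omega\ni y\mapsto w_y\in W^{1,2}(M)\setminus\{0\}$ with $w_{Pv}=v$, such that:
\begin{itemize}
\item[{\rm i)}] the function $f(y):=\cD(w_y)$ is real analytic on $\Omega$;
\item[{\rm ii)}] if $u$ is close enough to $v$ in $W^{1,2}$, then $y:=Pu\in\Omega$ and
\begin{equation}\label{eq:split}
\cD(u)\ge f(y)+\tfrac12\|u-w_y\|^2.
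\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
Let $X:=W^{2d,2}(M)$, with the equivalent norm $\|w\|_X:=\|L^dw\|_{L^2}$. Since $2d>d/2$, the space $X$ embeds in $C(M)$ and multiplication is continuous on $X$. By \eqref{eq:EL}, all real powers of $v$ lie in $X$. So, for each $p\in\R$, the binomial series
\[
(v+h)^p=v^p\sum_{k\ge0}\binom pk(h/v)^k
\]
converges normally in $X$ for small $\|h\|_X$. Taking $p=q-1$ and $p=q$, we see that $N\colon U\to X$ and $\cD\colon U\to\R$ are analytic on a small ball $U\subset X$ centred at $v$. We may assume that every $w\in U$ satisfies $0<w\le m:=1+\max v$ and $\|w\|_{L^q}\ge\frac12$. With $K$ from Lemma \ref{lem:Taylor}, fix
\[
\lambda>\max\big\{4K,\ \|N'(v)\|_{X\to X}\big\}.
\]
Let $V$ be the span of the eigenfunctions of $L$ with eigenvalue at most $\lambda$, and set $R:=L^{-1}(I-P)$. Expanding in eigenfunctions, we have
\begin{equation}\label{eq:high}
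\|R\|_{X\to X}\le\lambda^{-1},\qquad\text{and}\qquad\|z\|_{L^2}^2\le\lambda^{-1}\|z\|^2\quad\text{if }Pz=0.
\end{equation}

We first construct $w_y$. Consider the analytic map
\[
\Phi\colon U\to X,\qquad\Phi(w):=w-RN(w).
\]
Since $N(v)=Lv$, we have $\Phi(v)=Pv$. The differential $\Phi'(v)=I-RN'(v)$ is invertible, because $\|RN'(v)\|_{X\to X}<1$. Hence $w_y:=\Phi^{-1}(y)\in U$ is defined, analytic and Lipschitz for $y$ in a small ball $\Omega\subset V$ centred at $Pv$, and $w_{Pv}=v$. This proves i). Applying $P$, and then $L$, to the identity $w_y=y+RN(w_y)$, we find
\begin{equation}\label{eq:wy}
Pw_y=y,\qquad Lw_y-N(w_y)=Ly-PN(w_y)\in V.
\end{equation}

We now prove ii). Set $y:=Pu$ and $z:=u-w_y$. As $u\to v$ in $W^{1,2}$, we have $y\to Pv$ and $\|z\|\to0$. So, for $u$ close to $v$, we have $y\in\Omega$ and $K\|z\|^{q-2}\le\frac14$. By \eqref{eq:wy}, $z$ is $L^2$-orthogonal to $V$, and the integral in \eqref{eq:Taylor} vanishes for $w=w_y$. Together with \eqref{eq:high} and \eqref{eq:Sob}, this gives
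\[
\cD(u)\ge f(y)+\big(1-K\lambda^{-1}-K\|z\|^{q-2}\big)\|z\|^2\ge f(y)+\tfrac12\|z\|^2.\qedhere
\]
\end{proof}

\section{Quantitative stability}

\subsection{Local quantitative stability}
We use the \L ojasiewicz inequality in its classical form (\cite{Lojasiewicz59}, see also \cite[Section 6]{BierstoneMilman88}). If $f$ is real analytic on an open subset of $\R^k$ and $f(y_0)=0$, then there are $c_0>0$ and $\beta\ge2$ such that
\begin{equation}\label{eq:Loj}
|f(y)|\ge c_0\dist\big(y,f^{-1}(0)\big)^\beta\qquad\text{for all $y$ near $y_0$}.
\end{equation}

\begin{proposition}\label{prop:local}
Let $v\in\cM$ with $\|v\|_{L^q}=1$. There are $c>0$ and $\beta\ge2$ such that $\cD(u)\ge c\dist(u,\cM)^\beta$ for all $u$ in a $W^{1,2}$-neighborhood of $v$.
\end{proposition}
\begin{proof}
Since $\cD$ is even and $\cM=-\cM$, we may assume $v>0$ and apply Proposition \ref{prop:reduction}. Let $\Lambda$ be a Lipschitz constant of $y\mapsto w_y$. We have $f\ge0$ and $f(Pv)=0$, and $w_{y'}\in\cM$ whenever $f(y')=0$. Hence, for $u$ near $v$ and $y=Pu$, inequalities \eqref{eq:split} and \eqref{eq:Loj} give
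\[
\dist(u,\cM)\le\|u-w_y\|+\Lambda\dist\big(y,f^{-1}(0)\big)\le\big(2\cD(u)\big)^{1/2}+\Lambda\big(\cD(u)/c_0\big)^{1/\beta}.
\]
Near $v$ we have $\cD(u)\le1$, so the right-hand side is at most a constant times $\cD(u)^{1/\beta}$.
\end{proof}

\subsection{Proof of the main results}
Both sides of \eqref{eq:stab} are invariant under scaling, so we may assume $\|u\|_{L^q}=1$. The left-hand side is then $\cD(u)$. The infimum on the right is at most $1$, because $0$ lies in the closure of $\cM$. For the same reason, $\dist(u,\cM)\le\|u\|$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that the statement fails. By equivalence of norms, for every $n\ge2$ there is $u_n$ with
\[
\|u_n\|_{L^q}=1,\qquad\|u_n\|_{L^2}\ge\eta,\qquad\cD(u_n)<\frac1n\left(\frac{\dist(u_n,\cM)}{\|u_n\|}\right)^n\le\frac1n.
\]
By Lemma \ref{lem:compact}, a subsequence converges to some $v\in\cM$ with $\|v\|_{L^q}=1$. Take $c,\beta$ from Proposition \ref{prop:local}. For large $n$ in this subsequence we have $n\ge\beta$ and $\dist(u_n,\cM)\le1\le\|u_n\|$, so
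\[
c\dist(u_n,\cM)^\beta\le\cD(u_n)<\tfrac1n\dist(u_n,\cM)^\beta.
\]
This is impossible once $n\ge1/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The set $\cM$ contains the non-zero constants, so it is not empty. There are $\theta\in(0,1)$ and $C_0>0$ such that
\begin{equation}\label{eq:gap}
\|u\|_{L^q}^2\le\theta\|u\|^2+C_0\|u\|_{L^2}^2,\qquad\forall u\in W^{1,2}(M).
\end{equation}
For $q<2^*$, this follows by interpolating $L^q$ between $L^2$ and $L^{2^*}$ and using Young's inequality. For $q=2^*$, it follows from $A>{\sf S}_d^2$ and Aubin's inequality (\cite{Aubin76}, \cite[Theorem 4.5]{Hebey99}): for every $\epsilon>0$ there is $B_\epsilon$ such that $\|u\|_{L^{2^*}}^2\le({\sf S}_d^2+\epsilon)\|\nabla u\|_{L^2}^2+B_\epsilon\|u\|_{L^2}^2$ on $W^{1,2}(M)$.

Define $\eta>0$ by $C_0\eta^2=(1-\theta)/2$, and let $\|u\|_{L^q}=1$. If $\|u\|_{L^2}\ge\eta$, then Theorem \ref{thm:general} applies. Otherwise \eqref{eq:gap} gives $\cD(u)\ge\frac{1-\theta}{2\theta}$, so \eqref{eq:stab} holds for any $\gamma\ge0$ and any $C\le\frac{1-\theta}{2\theta}$.
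\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Here, as in \cite{NobiliParise24}, we need one more known result. Under the stated hypotheses, the set $\cM^1:=\{v\in\cM:\|v\|_{L^{2^*}}=1\}$ is non-empty and compact in $L^{2^*}$ (\cite{DjadliDruet01}, see also \cite{BarbosaMontenegro09,BarbosaMontenegro12}). So there is $\eta>0$ with $\|v\|_{L^2}\ge2\eta$ on $\cM^1$. Also $\|v\|=1$ on $\cM^1$, whence $\|v\|_{W^{1,2}}\le C_1$ for some $C_1$. Set $\delta:=\min\{1/2,\eta/(2C_1)\}$. If $u$ is as in the statement, then $\|u\|_{W^{1,2}}\le2C_1$, and therefore $\|u\|_{L^2}\ge2\eta-2C_1\delta\ge\eta$. Theorem \ref{thm:general} concludes the proof.
\end{proof}

\begin{remark}
The larger reduced space costs nothing in the exponent. If Proposition \ref{prop:local} holds at $v$ with some $\beta$, then so does \eqref{eq:Loj} for $f$ at $Pv$. Indeed, by \eqref{eq:split}, every $v'\in\cM$ near $v$ satisfies $f(Pv')=0$, and $\|y-Pv'\|\le\|w_y-v'\|$. Thus $\dist(y,f^{-1}(0))\le\dist(w_y,\cM)$ for $y$ near $Pv$, and it suffices to take $u=w_y$. In particular, the argument yields the quadratic local estimate whenever that estimate is true.
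\end{remark}

\end{document}
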